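\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\sD}{\mathscr D}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Rigorous macroscopic limits across the phase transition of a kinetic model of self-propelled agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kinetic Cucker-Smale equation with noise and self-propulsion when these forces and the alignment force are comparable and strong. Barbaro and Degond conjectured that the macroscopic limit is hyperbolic below a critical noise and diffusive above it. We prove this, with a rate, for smooth data which may be far from equilibrium. We also show that a narrow window around the critical noise is governed by the incompressible Toner-Tu equations. The proofs rest on the spectral stability of the homogeneous equilibria. We establish this stability for all noises and interaction ranges when the ratio of self-propulsion to alignment is small, which is the regime treated formally by Barbaro and Degond. For every other ratio, we establish it outside a bounded set of noises and ranges. Inside that set it remains open.
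\end{abstract}

\noindent\textbf{Key words:} Cucker-Smale model, self-propulsion, phase transition, Self-Organized Hydrodynamics, Toner-Tu equations, initial layer, symmetrizer.

\medskip
\noindent\textbf{AMS subject classification:} 35B25, 35L60, 35Q84, 82C26, 92D50.

\section{Introduction}

Agents which propel themselves and imitate their neighbors move collectively when the noise is weak, and erratically when it is strong. The reference particle models are those of Vicsek et al.\ \cite{Vi} and of Cucker and Smale \cite{CS}. At the continuum level, Toner and Tu \cite{TT} wrote flocking equations from symmetry arguments, and equations of this type were obtained formally from a Boltzmann model in \cite{BDG}. Degond and Motsch \cite{DM} derived from the kinetic Vicsek model the hyperbolic system now called Self-Organized Hydrodynamics (SOH).

Barbaro and Degond \cite{BD} considered a noisy Cucker-Smale equation with an alignment time $\ep$ and a self-propulsion time $\tau$. Letting $\ep\to0$ and then $\tau\to0$, they found formally the heat equation above a critical noise and an SOH system below it. They conjectured that the same models arise from the kinetic equation when $\beta=\ep/\tau$ is fixed, and supported this by a Navier-Stokes computation valid for small $\beta$. They also asked how the two limit models are matched at the transition.

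For fixed $\beta$, the spatially homogeneous problem has since been analyzed in \cite{BCCD,Li}. The SOH limit has been derived formally by Bostan and Carrillo \cite{BC}, and in \cite{ABCD} for a variant of the model. The convergence proofs that we know concern models without phase transition. Karper, Mellet and Trivisa \cite{KMT} justify the Euler limit in the absence of self-propulsion, and \cite{JXZ} treats a Vicsek model. The closest result is that of Jiang, Luo and Zhang \cite{JLZ}. There, the agents align with the \emph{normalized} mean velocity, which suppresses the transition. The data are prepared up to second order, and the coefficients must satisfy an inequality involving a Poincar\'e constant. For related models with a transition, the stability of equilibria on a fixed torus is studied in \cite{MSW,BF}.

The present work proves convergence for the model of \cite{BD} itself, with local or nonlocal alignment. Let $T$ be the noise, $T_c(\beta)$ its critical value and $\ep R$ the interaction range. Under a spectral condition (S) on the parameters, we obtain three limits.
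\begin{itemize}
\item For $T<T_c$, the solutions converge at rate $\ep$ to the SOH system, as long as the SOH solution stays smooth (Theorem \ref{th:soh}).
\item For $T>T_c$, on the diffusive time scale, they converge at rate $\ep$ to the heat equation, uniformly in time after an initial layer (Theorem \ref{th:heat}).
\item For $T=T_c-m\ep^2$, velocity fields of size $\ep$ obey the incompressible Toner-Tu equations (Theorem \ref{th:tt}). This is the matching model asked for in \cite{BD}.
\end{itemize}
In the first two results, the data are independent of $\ep$ and need not be small or close to local equilibrium. Theorem \ref{th:S} proves (S) for all $T$ and $R$ when $\beta\le\beta_0$. For larger $\beta$, it proves (S) for all $T$ if $R$ is large, and for all $R$ if $T$ is small or large. The three limits are unconditional in all these cases. We do not know whether (S) holds in the remaining ones.

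The main obstacle is that the free energy of the collision operator is not conserved by transport. We replace it by a frequency-dependent symmetrizer built from (S). Several of our tools are classical: Hilbert expansions with initial layers \cite{Ca,Yo}, their incompressible version \cite{DEL}, low-frequency spectral analysis \cite{EP} and compensating matrices \cite{SK}. The use of wave packets with a merely Lipschitz symmetrizer comes from Lerner \cite{Le} and M\'etivier \cite{Me}.

Section \ref{s:set} introduces the model and Section \ref{s:Q} studies its collision operator. Spectral stability is proved in Section \ref{s:S}. The hydrodynamic limit is treated in Section \ref{s:hyd} and the two diffusive limits in Section \ref{s:dif}. Section \ref{s:con} concludes. The more technical proofs are in four appendices.

\section{Setting of the problem}\label{s:set}

\subsection{The kinetic model}

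Let $d\ge2$, $x\in\mathbb T^d$ and $v\in\mathbb R^d$. We choose units in which the comfort speed and the alignment rate of \cite{BD} equal $1$, and we fix $\beta=\ep/\tau>0$. The parameter $\alpha$ of \cite{BD} is then $2\beta T$. Set
\[
V(v)=\tfrac14|v|^4-\tfrac12|v|^2,\qquad U=\tfrac12|v|^2+\beta V,\qquad \rho_f=\int f\,dv,\qquad j_f=\int vf\,dv .
\]
The model is
\begin{gather}
\ep(\partial_tf+v\cdot\nabla_xf)=Q^\ep(f):=Q_0f-\bar u_f\cdot\nabla_vf,\label{kin}\\
Q_0f=\nabla_v\cdot(T\nabla_vf+f\nabla U),\qquad \bar u_f=\frac{K_\ep j_f}{K_\ep\rho_f},\qquad K_\ep\phi(x)=\int K(z)\phi(x-\ep Rz)\,dz.\notag
\end{gather}
Here $R\ge0$, and $K\ge0$ is radial, compactly supported and of integral $1$. Its Fourier transform is real and smooth, tends to $0$ at infinity, and satisfies $|\hat K|\le1$ and $1-\hat K(\eta)\simeq\min(1,|\eta|^2)$. For $R=0$ the alignment is local. We write $Q$ for the local operator, in which $\bar u_f$ is $u_f=j_f/\rho_f$.

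\subsection{Functional setting}\label{ss:fun}

Let $\cH=L^2(e^{U/T}dv)$, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|_\cH$. Let $\cV$ be the space of $f$ such that $\nabla_vf$ and $(1+|v|^3)f$ lie in $\cH$. Multiplication by $e^{U/2T}$ turns $-Q_0$ into a Schr\"odinger operator whose potential grows like $|v|^6$. This gives the following facts.
\begin{itemize}
\item $Q_0$ is self-adjoint with form domain $\cV$. From $\cV$ to $\cH$, the identity and $v$ are compact, and $\nabla_v$ is bounded. Moments are continuous on $\cH$.
\item If $B-Q_0$ is bounded from $\cV$ to $\cH$, then $B$ has compact resolvent, generates an analytic semigroup, and
\begin{equation}\label{gard}
\Re(Bf,f)\le-c|f|_\cV^2+C|f|_\cH^2 .
\end{equation}
\item (Agmon estimate.) If $f\in\cV$ and $(Q_0-u\cdot\nabla_v-i\xi\cdot v-\lambda)f\in e^{-k|v|}\cH$ for all $k$, then $f\in e^{-k|v|}\cV$ for all $k$. To see this, test against $e^{2k\min(|v|,n)}f$ and let $n\to\infty$.
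\end{itemize}

Fix an integer $s>d/2$. The norms of $H^s(\mathbb T^d;\cH)$ and $H^s(\mathbb T^d;\cV)$ are denoted by $\|\cdot\|_s$ and $\|\cdot\|_{s,\cV}$. The term $\bar u_f\cdot\nabla_vf$ is bounded in $\|\cdot\|_s$ by $C\|f\|_{s,\cV}$, where $C$ depends on $\|f\|_s$ and $\min\rho_f$, and it is locally Lipschitz in the same sense. By Picard iteration, \eqref{kin} therefore has a unique local solution in $C_tH^s(\cH)\cap L^2_tH^s(\cV)$. This solution preserves positivity and smoothness in $x$. It persists as long as $\|f\|_s$ is bounded and $\rho_f$ is bounded away from $0$. Below, $c$ and $C$ are positive constants independent of $\ep$.

\section{Properties of $Q$}\label{s:Q}

\subsection{Equilibria}

Let $M_u$ be the probability density proportional to $e^{-(U-u\cdot v)/T}$, and write
\[
G(u)=\int vM_u\,dv=\gamma(|u|^2)\,u .
\]
The equilibria of $Q$ are the functions $\rho M_u$ with $G(u)=u$.

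\begin{lemma}\label{l:eq}
We have $\gamma'<0$ on $[0,\infty)$, $\gamma(\infty)=0$ and $\partial_T\gamma(0)<0$. There is a unique $T_c$ at which $\gamma(0)=1$, and $\frac1{d+2}<T_c<\frac1d$. For $T\ge T_c$, the only solution of $G(u)=u$ is $0$. For $T<T_c$, the other solutions form a sphere $|u|=c_1>0$.
\end{lemma}

This classification is due to Li \cite{Li}. Since we need the strict derivative bounds, a short proof is given in Appendix \ref{a:Q}. From now on,
\[
u_*=c_1\omega\ \text{ with }\omega\in\mathbb S^{d-1}\ \text{ if }T<T_c,\qquad u_*=0\ \text{ if }T\ge T_c,\qquad M=M_{u_*}.
\]
We call $\rho M$ a stable equilibrium. Components are taken in a frame where $\omega=e_1$.

\subsection{Null-space and collision invariants}

Let $y=(v-u_*)/\sqrt T$, $\av g=\int gM\,dv$ and $\|g\|^2=\av{|g|^2}$. On functions of $y$, $\nabla$ means $\nabla_y$. Set $Ag=M^{-1}\nabla\cdot(M\nabla g)$. Since $U$ is a bounded perturbation of a uniformly convex function, $M$ satisfies a Poincar\'e inequality, and $A$ is invertible on functions of mean zero. Define
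\[
\Psi=(-A)^{-1}y,\qquad \Sigma=\av{y\otimes y},\qquad N=\av{\Psi\otimes y}.
\]
By reflection symmetry, $\Sigma$ and $N$ are diagonal. We have $\av{\nabla\Psi}=\Sigma$ and $N_{ii}=\|\nabla\Psi_i\|^2\ge\Sigma_{ii}^2$. Moreover $\Sigma=G'(u_*)$, so $\Sigma\le I$ by Lemma \ref{l:eq}, and
\begin{equation}\label{sig}
1-\Sigma_{11}=-2\gamma'(c_1^2)\,c_1^2\qquad\text{if }T<T_c .
\end{equation}
The orthogonal projection $P$ onto $\ker(I-\Sigma)$ equals $I-\omega\otimes\omega$, $I$ or $0$, according as $T<T_c$, $T=T_c$ or $T>T_c$.

Linearize \eqref{kin} at $\rho M$ and consider the mode $e^{i\xi\cdot x/\ep}$. With $\kappa=\hat K(R\xi)$, we obtain the operator
\[
\cL(\xi)f=Q_0f-u_*\cdot\nabla_vf-\kappa\,(j_f-u_*\rho_f)\cdot\nabla_vM-i\,\xi\cdot v\,f,\qquad L:=\cL(0).
\]
By the Agmon estimate, its eigenfunctions have the form $Mg$ with $g\in H^1(M)$, and $f\mapsto\int\Psi f$ is continuous on $\cH$. The equation $\cL(\xi)(Mg)=\lambda Mg$ reads
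\begin{equation}\label{eig}
\mathsf z\,g=Ah,\qquad \mathsf z=\lambda'+i\zeta\cdot y,\qquad h=g-\rho-\kappa\,q\cdot y,
\end{equation}
where $\rho=\av g$, $q=\av{yg}$, $\lambda'=\lambda+i\xi\cdot u_*$ and $\zeta=\sqrt T\xi$.

\begin{lemma}\label{l:ker}
(i) The nonzero eigenvalues of $L$ are negative, $0$ is semisimple, and
\[
\ker L=\{(\rho+q\cdot y)M:\ q=Pq\}.
\]
The spectral projection $\Pi f$ onto $\ker L$ has coordinates $\rho=\int f$ and $q=N^{-1}P\int\Psi f$.

(ii) In these coordinates, $\Pi(\xi\cdot v)$ acts on $\ker L$ as the symmetric matrix
\[
\cA_1(\xi)(\rho,q)=\big(c_1(\xi\cdot\omega)\rho+\sqrt T\,\xi\cdot q,\ \ c_2(\xi\cdot\omega)q+\sqrt T\rho\,P\xi\big).
\]
Here $c_2=\av{\Psi_2y_2v_1}/N_{22}$ if $T<T_c$, and $c_1=c_2=0$ otherwise.
\end{lemma}

\begin{proof}
In \eqref{eig}, set $\phi=(-A)^{-1}(g-\rho)$, $\mathsf n^2=|\rho|^2+\|\nabla\phi\|^2$ and $\mathsf b=\|g-\rho\|^2-\kappa|q|^2$. Since $\Sigma\le I$, we have $\mathsf b\ge0$. Testing against $\rho+\phi$ gives
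\begin{equation}\label{dual}
\lambda'\mathsf n^2+\mathsf b=-i\,\av{(\zeta\cdot y)\,g\,\overline{(\rho+\phi)}}.
\end{equation}
For $\xi=0$, this shows $\lambda\le0$. If $\lambda=0$, then $h=0$ and $q=\Sigma q$, which gives the kernel.

For every $g$ we have $\int L(Mg)=0$ and $\int\Psi L(Mg)=-(I-\Sigma)\av{yg}$. So the forms $\int f$ and $P\int\Psi f$ vanish on the range of $L$. On the kernel, they equal $\rho$ and $Nq$. This proves (i). Statement (ii) follows by inserting $(\xi\cdot v)(\rho+q\cdot y)M$ in these forms and using the reflection symmetries.
\end{proof}

The components of $P\Psi$ are the generalized collision invariants of \cite{DM,ABCD,BC}.

\subsection{Relaxation to local equilibrium}

Given $f_I(x,v)$, let $F(\theta,x,v)$ solve $\partial_\theta F=Q(F)$ with $F(0)=f_I$.

\begin{definition}
The datum $f_I\in C^\infty(\mathbb T^d;\cV)$ is admissible if $f_I\ge0$ and $\rho_I:=\rho_{f_I}>0$. When $T<T_c$, we also require that for no $x$ does $F(\theta,x)$ converge to $\rho_I(x)M_0$.
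\end{definition}

The last requirement only says that the relaxation selects a direction at each point. It holds, for example, if the free energy $\int(Tf\ln f+Uf)\,dv-\frac12\rho_f|u_f|^2$ of $f_I(x)$ is lower than that of $\rho_I(x)M_0$ for all $x$. We say that a function decays exponentially if all its $x$-derivatives are $O(e^{-c\theta})$ for a common $c>0$.

\begin{lemma}\label{l:rel}
Let $T\ne T_c$ and let $f_I$ be admissible.

(i) $F-\rho_IM$ decays exponentially in $\cV$. Here $M=M_0$ if $T>T_c$, and $M=M_{c_1\omega_I(x)}$ for a smooth unit field $\omega_I$ if $T<T_c$.

(ii) Let $\partial_\theta\phi=Q'(F)\phi+\psi$, where $\phi(0)\in C^\infty(\mathbb T^d;\cV)$ and $\psi$ decays exponentially in $\cH$. Then $\phi-\phi_\infty$ decays exponentially in $\cV$, for a smooth $\phi_\infty(x)\in\ker L$.
\end{lemma}

The proof is in Appendix \ref{a:Q}.

\section{Spectral stability}\label{s:S}

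\subsection{The stability condition}

\begin{definition}
The parameters satisfy condition {\rm(S)} if there is $c>0$ such that, for all $\xi\in\mathbb R^d$, every eigenvalue of $\cL(\xi)$ satisfies $\Re\lambda\le-c\min(1,|\xi|^2)$.
\end{definition}

\begin{theorem}\label{th:S}
There is $\beta_0=\beta_0(d)>0$, and for each $\beta>0$ there are $0<T_0<T_1<\infty$ and $R_0<\infty$, such that {\rm(S)} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\beta\le\beta_0$, with any $T>0$ and $R\ge0$;
\item[(b)] $T\le T_0$ or $T\ge T_1$, with any $R\ge0$;
\item[(c)] $R\ge R_0$, with any $T>0$.
\end{itemize}
The numbers $T_0,T_1$ depend on $d,\beta$, and $R_0$ depends on $d,\beta,K$.
\end{theorem}

The proof uses a function which measures how far $y$ is from being an eigenfunction of $A$:
\[
\Theta=y-\Sigma N^{-1}\Psi,\qquad \vartheta=\av{|A\Theta|^4}^{1/4},\qquad \varpi=|\av{\Theta\otimes y\otimes y}| .
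\]
We have $\av\Theta=0$ and $\av{\Theta\otimes y}=0$. By parity, $\varpi=0$ if $u_*=0$.

Call a family of parameters \emph{regular} if, in the variable $y$, the Poincar\'e constant and each moment of $M$ are bounded, and the Gram matrix of the monomials of degree at most $2$ is bounded below. For such a family, interpolation between $L^2(M)$ and $L^\infty$ shows that $e^{tA}$ decays exponentially on mean-zero functions in $L^4(M)$. Hence $\av{|\Theta|^4}^{1/4}\le C\vartheta$, and
\begin{equation}\label{theta}
\|\nabla\Theta\|+\|(1+|y|)\Theta\|+\varpi\le C\vartheta .
\end{equation}

\begin{lemma}\label{l:reg}
The following families are regular and satisfy the stated bounds.
\begin{itemize}
\item[(i)] $T\le2$ and $\beta$ small: $\vartheta\le C\beta$ and $\varpi^2\le C\beta(1-\Sigma_{11})$.
\item[(ii)] $\beta$ fixed and $T\to0$: $\vartheta\to0$ and $1-\Sigma_{11}\to2\beta/(1+2\beta)$.
\item[(iii)] $\beta$ fixed and $T$ in a compact subset of $(0,\infty)$: $\vartheta\le C$ and $\varpi^2\le C(1-\Sigma_{11})$.
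\end{itemize}
\end{lemma}

This lemma is proved in Appendix \ref{a:reg}.

\begin{proof}[Proof of Theorem \ref{th:S}]
Let $(\lambda,g)$ solve \eqref{eig}. Set $\Gamma=I-\kappa\Sigma\ge0$ and $\sigma=|\lambda'|+|\zeta|$. Note that $\av h=0$ and $\av{yh}=\Gamma q$.

\emph{Step 1: an energy identity.} Test \eqref{eig} against $g=\rho+\kappa q\cdot y+h$. Since $y=\Theta+\Sigma N^{-1}\Psi$ and $\av{\Psi Ah}=-\Gamma q$, we get
\begin{gather}
\Re\lambda\,\|g\|^2=-D+X,\label{id}\\
D=\|\nabla h\|^2+\kappa\,\bar q\cdot\Sigma N^{-1}\Gamma q,\qquad X=\kappa\Re\big(\bar q\cdot\av{\Theta Ah}\big).\notag
\end{gather}
The fields $\nabla\Psi_i$ are orthogonal, and $\av{\nabla\Psi_i\cdot\nabla h}=(\Gamma q)_i$. Bessel's inequality gives $\|\nabla h\|^2\ge\bar q\cdot\Gamma N^{-1}\Gamma q$. Using $\Gamma+\kappa\Sigma=I$ and then $|\kappa|\Sigma\le I$, we deduce
\begin{equation}\label{D}
\bar q\cdot N^{-1}\Gamma q\le D,\qquad \|\nabla h\|^2\le2D .
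\end{equation}

\emph{Step 2: estimates in a regular family.} The function $\mathsf p=\mathsf z(\rho+\kappa q\cdot y)$ is a polynomial of degree at most $2$, and it equals $Ah-\mathsf zh$. Testing against $\mathsf p$ gives $\|\mathsf p\|\le C(1+\sigma)\|\nabla h\|$. A product of nonzero polynomials is nonzero, so by homogeneity and compactness $\|\mathsf p\|\ge c\sigma(|\rho|+|\kappa q|)$. Therefore
\begin{equation}\label{kaw}
\min(1,\sigma)\,(\|g\|+|\kappa q|)\le C\|\nabla h\| .
\end{equation}
By \eqref{id}--\eqref{kaw}, condition (S) follows once we know that $|X|\le D/2$.

We bound $X$ in two ways. First, by \eqref{theta},
\begin{equation}\label{X1}
|X|\le C\vartheta\,|\kappa q|\sqrt D .
\end{equation}
Second, since $\Theta$ is orthogonal to $1$ and $y$,
\[
\av{\Theta Ah}=\av{\Theta\mathsf zg}=\av{\Theta\mathsf zh}+i\kappa\,\mathsf Tq,\qquad \mathsf T=\av{(\zeta\cdot y)\,\Theta\otimes y}.
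\]
The matrix $\mathsf T$ is real, so its diagonal does not contribute to $X$. By reflection symmetry, its off-diagonal entries vanish outside the first row and column. Hence
\begin{equation}\label{X2}
|X|\le C\,\sigma|\kappa q|\,\big(\vartheta\sqrt D+\varpi|q_1|\big).
\end{equation}

\emph{Step 3: small $\beta$ or small $T$.} Suppose $\varpi^2\le\delta^2(1-\Sigma_{11})$. Since $\Gamma_{11}\ge1-\Sigma_{11}$, \eqref{D} gives $\varpi|q_1|\le C\delta\sqrt D$. Use \eqref{X1} if $\sigma\ge1$ and \eqref{X2} if $\sigma\le1$, together with \eqref{kaw}. This yields $|X|\le C(\vartheta+\delta)D$. By Lemma \ref{l:reg}(i), (ii) and \eqref{theta}, we obtain (a) for $T\le2$ and (b) for small $T$.

\emph{Step 4: large $T$.} Let $T\ge2$, so that $u_*=0$. View $M$ as a function of $w=|v|^2$, and set $\varphi(w)=(2TM(w))^{-1}\int_w^\infty M$. Integration by parts gives $q=\av{\varphi\nabla g}$. Expanding $U(w+2Tt)-U(w)$, we find
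\[
0<\varphi\le\varphi_0:=\int_0^\infty e^{-(1-\beta)t-\beta Tt^2}\,dt .
\]
Testing \eqref{eig} against $g$ now gives
\[
\Re\lambda\,\|g\|^2=-\|\nabla g\|^2+\kappa\Re(\bar q\cdot\av{\nabla g})\le-(1-\varphi_0)\|\nabla g\|^2 .
\]
Since $\|\nabla h\|\le2\|\nabla g\|$ when $\varphi_0<1$, \eqref{kaw} then yields (S). For fixed $\beta$, $\varphi_0\to0$ as $T\to\infty$, which completes (b). As a function of $\beta$, $\varphi_0$ is convex, equals $1$ at $0$, and is less than $\sqrt{\pi/2T}<1$ at $1/2$. So $\varphi_0<1$ for $0<\beta\le1/2$, which completes (a).

\emph{Step 5: large $R$.} By (b), we may take $T\in[T_0,T_1]$ and use Lemma \ref{l:reg}(iii). We may also assume $\Re\lambda\ge-\min(1,|\zeta|^2)$. If $|\kappa|\le\delta\le1/2$, then $\Gamma\ge I/2$, and \eqref{X1} gives $|X|\le C\delta D$. Fix $\delta$ with $C\delta\le1/2$.

If $|\kappa|>\delta$, then $R|\xi|\le C$. Thus $|\zeta|\le1$ for large $R$, and $\Gamma\ge\min(1,1-\kappa)\ge cR^2|\zeta|^2$. By \eqref{D}, $|\zeta||q|\le C\sqrt D/R$.

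It remains to compare $\sigma$ with $|\zeta|$. In \eqref{dual} we have $|q|=|\av{\nabla\phi}|\le\mathsf n$, hence $\|g\|^2\le\mathsf b+\mathsf n^2$. In the present compact family, the growth of $U$ gives $\||y|\phi\|\le C\|\nabla\phi\|$. Therefore
\[
|\lambda'\mathsf n^2+\mathsf b|\le C|\zeta|\,\mathsf n\sqrt{\mathsf b+\mathsf n^2}.
\]
Since $\Re\lambda'\ge-|\zeta|$, the real part gives $\mathsf b\le C|\zeta|\mathsf n^2$, and then $\sigma\le C|\zeta|$. Now \eqref{X2} yields $|X|\le CD/R$, which proves (c).
\end{proof}

\subsection{The symmetrizer}

Set $\mathcal D_\xi(f)=|(1-\Pi)f|_\cV^2+\min(1,|\xi|^2)|f|_\cH^2$, and note that $|f|_\cV^2\le C(\mathcal D_\xi(f)+|f|_\cH^2)$.

\begin{proposition}\label{p:sym}
Assume {\rm(S)}. There are self-adjoint operators $S(\omega,\xi)$ on $\cH$, with $c\le S\le C$, which are uniformly bounded on $\cV$ and uniformly Lipschitz in $(\omega,\xi)$ for the operator norm of $\cH$, such that
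\begin{align}
\Re(S\cL(\xi)f,f)&\le-c\,\mathcal D_\xi(f),\label{S1}\\
|(S\phi,f)|&\le C|\Pi\phi|_\cH|f|_\cH+C|\phi|_\cH\min\big(|f|_\cH,\mathcal D_\xi(f)^{1/2}\big).\label{S2}
\end{align}
For $T\ge T_c$, the variable $\omega$ is absent.
\end{proposition}

The construction is given in Appendix \ref{a:sym}.

\section{Hydrodynamic limit in the ordered phase}\label{s:hyd}

For $T<T_c$, the limit model is the SOH system
\begin{equation}\label{soh}
\partial_t\rho+\nabla_x\cdot(c_1\rho\,\omega)=0,\qquad
(\partial_t+c_2\,\omega\cdot\nabla_x)\omega+\frac T{c_1}P\nabla_x\ln\rho=0,\qquad|\omega|=1 .
\end{equation}
It is symmetrizable hyperbolic (see Appendix \ref{a:exp}), so smooth data with $\rho>0$ give a smooth local solution.

\begin{theorem}\label{th:soh}
Let $T<T_c$, assume {\rm(S)}, and let $f_I$ be admissible. Let $(\rho,\omega)$, with $\rho>0$, be a smooth solution of \eqref{soh} on $[0,t_*]$ with data $(\rho_I,\omega_I)$. Then, for small $\ep$, the solution $f^\ep$ of \eqref{kin} with datum $f_I$ exists on $[0,t_*]$, and
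\[
\|f^\ep(t)-\rho(t)M_{c_1\omega(t)}\|_s\le C\big(\ep+e^{-ct/\ep}\big),\qquad0\le t\le t_* .
\]
\end{theorem}

The proof combines two lemmas. The first is proved in Appendix \ref{a:exp}.

\begin{lemma}\label{l:exp}
For every $n$, there is a function $f^a=\sum_{k=0}^n\ep^k\big(f_k(t)+b_k(t/\ep)\big)$ with the following properties. The $f_k$ are smooth with values in $\cV$, and $f_0=\rho M_{c_1\omega}$. The $b_k$ decay exponentially in $\cV$, and $\rho_{b_0}=0$. Finally, $f^a(0)=f_I$ and
\[
\|\ep(\partial_t+v\cdot\nabla_x)f^a-Q^\ep(f^a)\|_s\le C\ep^{n+1}\quad\text{on }[0,t_*].
\]
\end{lemma}

For the second, let $u_*=c_1\omega(t,x)$ and
\[
\mathsf Lr=Q_0r-u_*\cdot\nabla_vr-(K_\ep j_r-u_*K_\ep\rho_r)\cdot\nabla_vM_{u_*}.
\]

\begin{lemma}\label{l:lin}
There are nonnegative quadratic forms $E$ and $\sD$, depending on $t$ and $\ep$, such that $E(r)\simeq\|r\|_0^2$ and $\|r\|_{0,\cV}^2\le C(\sD(r)+E(r))$, with the following property. If $r$ is smooth in $x$ and $\ep(\partial_t+v\cdot\nabla_x)r=\mathsf Lr+\cF$, then
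\[
\ep\frac{d}{dt}E(r)+c\,\sD(r)\le C\big(\ep\|r\|_{0,\cV}+\|\cF\|_0\big)\|r\|_0 .
\]
\end{lemma}

\begin{proof}
Let $\phi(z)=(\pi\ep)^{-d/4}e^{-|z|^2/2\ep}$. For $(x,\xi)\in\mathbb T^d\times\mathbb R^d$, define
\[
Wr(x,\xi)=(2\pi\ep)^{-d/2}\int_{\mathbb R^d}e^{-i\xi\cdot z/\ep}\phi(z)\,r(x+z)\,dz .
\]
Define $W'r$ in the same way with $z\phi(z)$ in place of $\phi(z)$. By Plancherel's theorem, $W$ is an isometry for both the $\cH$-valued and the $\cV$-valued $L^2$ norms. Evaluating $S$, $\cL$ and $\mathcal D_\xi$ at $(\omega(t,x),\xi)$, we set
\[
E=\iint(SWr,Wr)\,dx\,d\xi,\qquad \sD=\iint\mathcal D_\xi(Wr)\,dx\,d\xi .
\]
Direct differentiation gives
\begin{equation}\label{W}
W'r=i\ep\nabla_\xi Wr=(\ep\nabla_x-i\xi)Wr,\qquad W(\ep\nabla_xr)=i\xi Wr+W'r .
\end{equation}

We claim that, with a remainder measured in $L^2(dx\,d\xi;\cH)$,
\begin{equation}\label{WL}
W(\mathsf Lr-\ep v\cdot\nabla_xr)=\cL\,Wr+\big((\nabla_x-i\nabla_\xi)\cL\big)\cdot W'r+O(\ep\|r\|_{0,\cV}).
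\end{equation}
This is exact for $Q_0$, and for the transport term by \eqref{W}. The other terms have the form $a(x)K_\ep r$, possibly with $R=0$, where $a$ is smooth and bounded from $\cV$ to $\cH$. In $W(aK_\ep r)$, call $z'$ the convolution variable and replace $z$ by $z+\ep Rz'$. This produces the factor $K(z')e^{-iR\xi\cdot z'}$ and the window
\[
\phi(z+\ep Rz')\,a(x+z+\ep Rz')=\phi(z)\big[a+z\cdot\nabla a-R(z\cdot z')\,a\big](x)+O\big(\ep^{1-d/4}e^{-|z|^2/4\ep}\big).
\]
After integration in $z'$, the bracket gives the first two terms of \eqref{WL}. The remainder is bounded by Plancherel's theorem at fixed $z'$. This proves the claim.

Next, let $\mathsf a=\ep\nabla_x-i\xi+i\ep\nabla_\xi$. By \eqref{W}, $\mathsf aWr=2W'r$ and $\mathsf a^*Wr=0$. So, if $B(x,\xi)$ is bounded and Lipschitz with values in the operators from $\cV$ to $\cH$, an integration by parts gives
\[
2\iint(B\cdot W'r,Wr)=-\ep\iint\big(((\nabla_x+i\nabla_\xi)\cdot B)Wr,Wr\big)=O(\ep\|r\|_{0,\cV}\|r\|_0).
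\]
We apply this with $B=S(\nabla_x-i\nabla_\xi)\cL$. The lemma now follows from \eqref{WL}, \eqref{S1} and the boundedness of $\partial_tS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:soh}]
Take $n=2s+2$ and $r=f^\ep-f^a$, so that $r(0)=0$. Let $[r]^2=\sum_{|\alpha|\le s}\|(\ep\partial_x)^\alpha r\|_0^2$, and define $[r]_\cV$ likewise. Then $[r]\le C\|r\|_s\le C\ep^{-s}[r]$. We have
\[
Q^\ep(f^\ep)-Q^\ep(f^a)=Q_0r-\bar u_{f^a}\cdot\nabla_vr-\frac{K_\ep j_r-\bar u_{f^a}K_\ep\rho_r}{K_\ep\rho_{f^\ep}}\cdot\nabla_vf^\ep .
\]
Set $\eta(t)=\ep+e^{-ct/\ep}$, and work on the maximal interval where $[r]\le\ep^{2s+1}$. There, $\rho_{f^\ep}$ is bounded below. Since $f^a-f_0=O(\eta)$ in $C^s(\mathbb T^d;\cV)$ and $H^s$ is an algebra, the right-hand side above differs from $\mathsf Lr$ by a term of norm $[\,\cdot\,]$ at most
\[
C\big(\eta+\ep^{-2s}[r]\big)[r]_\cV\le C\eta\,[r]_\cV .
\]
The commutators of $(\ep\partial_x)^\alpha$ with $\mathsf L$ are $O(\ep[r]_\cV)$. Apply Lemma \ref{l:lin} to each $(\ep\partial_x)^\alpha r$, and let $E$ and $\sD$ now denote the sums. We obtain
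\[
\ep E'+c\sD\le C\eta\,(\sqrt\sD+\sqrt E)\sqrt E+C\ep^{n+1}\sqrt E .
\]
Young's inequality gives $E'\le C\ep^{-1}\eta E+C\ep^n\sqrt E$. Since $\ep^{-1}\int_0^{t_*}\eta\,dt\le C$, we get $[r]\le C\ep^{2s+2}$. So the interval is all of $[0,t_*]$ for small $\ep$, and $\|r\|_s\le C\ep^{s+2}$.
\end{proof}

\begin{remark}
The proof gives $f^\ep=f_0+\ep f_1+O(\ep^2)$ for $t>0$, with $Lf_1=(\partial_t+v\cdot\nabla_x)f_0$. The rate $\ep$ is therefore optimal whenever this right-hand side is nonzero.
\end{remark}

\section{Diffusive limits}\label{s:dif}

\subsection{Setting of the problem}

For $T\ge T_c$ we have $u_*=0$, and we pass to the slower time scale
\begin{equation}\label{dif}
\ep^2\partial_tf+\ep v\cdot\nabla_xf=Q^\ep(f).
\end{equation}
With $\mathsf d(f)=f-(K_\ep\rho_f)M_0$, this equation is exactly
\[
\ep^2\partial_tf=\cL(-i\ep\nabla_x)f-\bar u_f\cdot\nabla_v\mathsf d(f).
\]
Suppose that $f^a$ solves it up to a residual $\mathcal R$, and let $r=f-f^a$. Then
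\begin{gather}
\ep^2\partial_tr=\cL(-i\ep\nabla_x)r+\cF-\mathcal R,\notag\\
\cF=-(\bar u_f-\bar u_{f^a})\cdot\nabla_v\mathsf d(f^a)-\bar u_f\cdot\nabla_v\mathsf d(r).\label{F}
\end{gather}
While $\|r\|_s$ is small, $\bar u_f-\bar u_{f^a}$ is $O(\|r\|_s)$ in $H^s$. In terms of the Fourier coefficients $\hat r_k$, set
\[
E=\sum_k(1+|k|^2)^s\big(S(\ep k)\hat r_k,\hat r_k\big),\qquad \sD=\sum_k(1+|k|^2)^s\,\mathcal D_{\ep k}(\hat r_k).
\]
By \eqref{S1} and \eqref{S2},
\begin{equation}\label{en}
\ep^2E'+c\sD\le C\big(\|\Pi\cF\|_s+\|\mathcal R\|_s\big)\sqrt E+C\|\cF\|_s\min(\sqrt E,\sqrt\sD).
\end{equation}

\subsection{Case $T>T_c$: the heat equation}

Here $\Sigma<1$ and $N$ are scalars.

\begin{theorem}\label{th:heat}
Let $T>T_c$, assume {\rm(S)}, and let $f_I$ be admissible. Let $\rho$ solve
\[
\partial_t\rho=D_{\rm diff}\Delta_x\rho,\qquad\rho(0)=\rho_I,\qquad D_{\rm diff}=\frac{TN}{1-\Sigma}.
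\]
Then, for small $\ep$, the solution $f^\ep$ of \eqref{dif} with datum $f_I$ is global, and
\[
\|f^\ep(t)-\rho(t)M_0\|_s\le C\big(\ep+e^{-ct/\ep^2}\big)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Let $j_1=-D_{\rm diff}\nabla_x\rho$ and $f_1=(j_1\cdot y/\sqrt T-\sqrt T\,\Psi\cdot\nabla_x\rho)M_0$. Then $j_{f_1}=j_1$ and $Lf_1=v\cdot\nabla_x\rho\,M_0$. The function
\[
\partial_t\rho\,M_0+v\cdot\nabla_xf_1+\rho^{-1}j_1\cdot\nabla_vf_1
\]
has zero mass, so it equals $Lf_2$ for a unique $f_2$ of zero mass. With $F$ from Lemma \ref{l:rel}, set
\[
f^a=\rho M_0+\ep f_1+\ep^2f_2+\big(F(t/\ep^2)-\rho_IM_0\big).
\]
The first three terms solve \eqref{dif} up to $O(\ep^3e^{-ct})$, because the derivatives of $\rho$ decay exponentially. Their sum differs from $\rho_IM_0$ by $O(\ep+t)$, so the last term adds a residual $O((\ep+t)e^{-ct/\ep^2})$. Hence
\[
\ep^{-2}\int_0^\infty\|\mathcal R\|_s\,dt\le C\ep,\qquad\|r(0)\|_s\le C\ep .
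\]

Both $\bar u_{f^a}$ and $\mathsf d(f^a)$ are $O(\eta)$, where $\eta=\ep e^{-ct}+e^{-ct/\ep^2}$. Since $\Pi r=\rho_rM_0$, we have $\mathsf d(r)=(1-\Pi)r+(\rho_r-K_\ep\rho_r)M_0$, and so $\|\mathsf d(r)\|_{s,\cV}\le C\sqrt\sD$. Thus $\|\cF\|_s\le C\eta\sqrt E+C(\eta+\sqrt E)\sqrt\sD$. Also $\Pi\cF=0$, because $\cF$ has zero mass. As long as $E$ is small, \eqref{en} gives
\[
\ep^2E'\le C\eta^2E+C\|\mathcal R\|_s\sqrt E .
\]
Since $\ep^{-2}\int_0^\infty\eta^2dt\le C$, we conclude that $\sqrt E\le C\ep$ for all times.
\end{proof}

\subsection{The critical window: the incompressible Toner-Tu equations}

In this subsection, the spaces, operators and averages are those of $T=T_c$, where $\Sigma=I$. Let $\Xi=(-A)^{-1}(y\otimes y-I)$ and $k_R=\frac{R^2}{2d}\int|z|^2K\,dz$. Define
\begin{gather*}
\lambda_1=\av{\Psi_1y_1y_2^2}+\av{\Xi_{12}\,\partial_{y_2}\Psi_1},\qquad\nu=T_c\av{\Psi_1y_2\Xi_{12}}+k_R,\\
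\mu_1=-\partial_T\gamma(0),\qquad\mu_2=-\gamma'(0).
\end{gather*}
By Lemma \ref{l:eq}, $\mu_1,\mu_2>0$. The maximum principle in a half-space and in a quadrant shows that $\Psi_1$ has the sign of $y_1$ and $\Xi_{12}$ that of $y_1y_2$. Hence $\nu>0$.

\begin{theorem}\label{th:tt}
Assume {\rm(S)} at $T_c$, and let $m\in\mathbb R$. Let $(u,\pi)$ be a smooth solution on $[0,t_*]$ of
\begin{equation}\label{tt}
N\partial_tu+\lambda_1u\cdot\nabla_xu+\nabla_x\pi=\nu\Delta_xu+(\mu_1m-\mu_2|u|^2)u,\qquad\nabla_x\cdot u=0 .
\end{equation}
For small $\ep$, the solution of \eqref{dif} with noise $T_c-m\ep^2$ and datum $M_{\ep u(0)}$ exists on $[0,t_*]$, and
\[
\|f^\ep(t)-(1+\ep\,u(t)\cdot v/T_c)M_0\|_s\le C\ep^2 .
\]
\end{theorem}

\begin{proof}
The change of noise adds $-m\ep^2\Delta_vf$ to $Q^\ep$. Let $\tilde M_u$ be the function $M_u$ at noise $T_c-m\ep^2$. Take
\[
f^a=(1+\ep^2\rho_2)\tilde M_{\ep u}+\ep^2h_2+\ep^3h_3,\qquad h_2=-(\Xi:\nabla_xu)M_0,
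\]
where $\rho_2$ is defined by $\pi=T_cN\rho_2+\frac12(\lambda_1-N)|u|^2$. Then
\[
\bar u_{f^a}=\ep u+\ep^3(a+j_{h_3})+O(\ep^4),\qquad a=(\mu_1m-\mu_2|u|^2)u+k_R\Delta_xu .
\]
We insert $f^a$ in \eqref{dif} and use $(Q_0-m\ep^2\Delta_v)\tilde M_{\ep u}=\ep u\cdot\nabla_v\tilde M_{\ep u}$. The terms of order $\ep^2$ cancel because $\nabla_x\cdot u=0$. Those of order $\ep^3$ cancel if
\[
Lh_3=\frac{\partial_tu\cdot v}{T_c}M_0+v\cdot\nabla_x\Big[\Big(\rho_2+\frac{(u\cdot y)^2-|u|^2}{2T_c}\Big)M_0+h_2\Big]+u\cdot\nabla_vh_2+a\cdot\nabla_vM_0 .
\]
The right-hand side is odd in $v$, so it has zero mass. By isotropy and $\nabla_x\cdot u=0$, its integral against $\sqrt{T_c}\,\Psi$ equals
\[
N\partial_tu+T_cN\nabla_x\rho_2+\lambda_1\big(u\cdot\nabla_xu+\tfrac12\nabla_x|u|^2\big)-\tfrac N2\nabla_x|u|^2-(\nu-k_R)\Delta_xu-a .
\]
This vanishes by \eqref{tt}. So $h_3$ exists by Lemma \ref{l:ker}, the residual is $O(\ep^4)$ in $H^s(\mathbb T^d;\cV')$, and $\|r(0)\|_s\le C\ep^2$.

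We now estimate \eqref{F} while $\|r\|_s\le\ep$. Since $\bar u_f$ and $\mathsf d(f^a)$ are $O(\ep)$, we have $\|\cF\|_s\le C\ep(\sqrt E+\sqrt\sD)$. Next, $\nabla\Psi$ is even, so $\Pi\nabla_v\phi$ only depends on the even part of $\phi$. The even part of $\mathsf d(f^a)$ is $O(\ep^2)$. That of $\mathsf d(r)$ is $O(\sqrt\sD)$, because $\Pi r-\rho_rM_0$ is odd. Therefore
\[
\|\Pi\cF\|_s\le C\ep^2\sqrt E+C\ep\sqrt\sD .
\]
As $S$ is bounded on $\cV$, the term $m\ep^2\Delta_vr$ and the residual contribute to \eqref{en} at most $C\ep^2(E+\sD)$ and $C\ep^4(\sqrt E+\sqrt\sD)$. Altogether, $E'\le CE+C\ep^4$. Hence $\sqrt E\le C\ep^2$ on $[0,t_*]$, which closes the argument.
\end{proof}

\subsection{Comments}

Equation \eqref{tt} links the two phases. The velocity is damped when $m<0$, and it is driven towards the speed $\sqrt{\mu_1m/\mu_2}$ when $m>0$.

The formal coefficients of \cite{BD} are recovered as $\beta\to0$ at fixed $T$. We use the notation and estimates of Appendix \ref{a:reg}. For $(d+2)T>1$, we have $1-\Sigma=\beta((d+2)T-1)+O(\beta^2)$. So $\beta D_{\rm diff}\to T/((d+2)T-1)$, which is the diffusivity of \cite{BD} in their time unit. For $(d+2)T<1$, we have $c_1^2=1-(d+2)T+O(\beta)$ and
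\[
\av{y_1y_2^2}=-2\beta\sqrt Tc_1+O(\beta^2),\qquad\av{\chi_2y_1y_2}=\sqrt Tc_1+O(\beta).
\]
Since $\Psi=y-\beta\chi$, this gives $c_2=(1-3\beta T)c_1+O(\beta^2)$. This is the relation $c_2=(1-\frac32\alpha)c_1$ of \cite{BD}, so the two convection speeds do differ. The pressure coefficient in \eqref{soh}, however, is exactly $T/c_1$. The first-order correction to it printed in \cite{BD} is absent.

\section{Conclusion and perspectives}\label{s:con}

We have proved the change of type conjectured in \cite{BD} and identified the model which governs the transition. For $\beta\le\beta_0$, the results hold at every noise and every interaction range. For every $\beta$, they hold at every noise once $R\ge R_0$.

One would like to have them for all parameters, and we have not achieved this. What is missing is condition (S) when $\beta>\beta_0$, $T_0<T<T_1$ and $R<R_0$. This set includes the local model near $T_c$ for large $\beta$. We know no counterexample. The question cannot be bypassed by a better energy estimate: an eigenvalue with positive real part would give solutions of the linearized equation growing like $e^{ct/\ep}$. Two other problems remain. Our constants are not uniform as $\beta\to0$, and Theorem \ref{th:tt} does not cover data which carry acoustic waves.

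\appendix

\section{Appendix: equilibria and relaxation}\label{a:Q}

\begin{proof}[Proof of Lemma \ref{l:eq}]
View $U=\frac\beta4w^2+\frac{1-\beta}2w$ as a function of $w=|v|^2$. Let $\mathbb E_n$ be the expectation for the law proportional to $w^{n+d/2-1}e^{-U/T}dw$, and let $\mathbb E=\mathbb E_0$. Averaging over the sphere gives
\[
\mathcal Z:=\int e^{u\cdot v/T}M_0\,dv=\sum_n\frac{m_n}{n!}\,t^n,\qquad t=\frac{|u|^2}{4T^2},\qquad m_n=\frac{\mathbb E[w^n]}{\frac d2(\frac d2+1)\cdots(\frac d2+n-1)},
\]
and $\gamma=\partial_t\mathcal Z/(2T\mathcal Z)$.

Integration by parts gives $\mathbb E_n[wU']=T(n+d/2)$, so $m_{n+1}/m_n=T/\mathbb E_{n+1}[U']$. Since $U'$ is increasing, this ratio is strictly decreasing in $n$. Now $\partial_t\mathcal Z/\mathcal Z$ is the mean of this ratio for the weights $m_nt^n/n!$. Its derivative is $t^{-1}\mathrm{Cov}(n,m_{n+1}/m_n)<0$ for $t>0$, and $m_2-m_1^2<0$ at $t=0$. Thus $\gamma'<0$. Also $\gamma(\infty)=0$, because $\ln\mathcal Z$ is convex in $u$ and is $O(|u|^{4/3})$.

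We have $\gamma(0)=\mathbb Ew/(dT)$. From $U=wU'-\beta w^2/4$ we get
\[
T^2\partial_T\mathbb Ew=\mathrm{Cov}(w,U)=T\,\mathbb Ew-\tfrac\beta4\mathrm{Cov}(w,w^2)<T\,\mathbb Ew,
\]
so $\partial_T\gamma(0)<0$. Finally, $dT=\mathbb Ew+\beta(\mathbb Ew^2-\mathbb Ew)$ and $(\mathbb Ew)^2<\mathbb Ew^2<\frac{d+2}d(\mathbb Ew)^2$. Hence $\gamma(0)\ge1$ forces $T<1/d$, and $\gamma(0)\le1$ forces $T>1/(d+2)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rel}]
Fix $x$. The flow preserves positivity and mass, and
\[
\frac d{d\theta}\int|v|^2F\le2dT\rho_I+2\beta\int(|v|^2-|v|^4)F .
\]
So $u_F$ stays bounded. Combining \eqref{gard} with $|f|_\cH\le\delta|f|_\cV+C_\delta\int|f|$, we see that $F$ is global and bounded in $\cH$. By parabolic smoothing, its orbit is relatively compact in $\cV$. The free energy decreases strictly except at equilibria \cite{BCCD,Li}. By LaSalle's principle, the limit set of $F$ is a connected set of equilibria. By admissibility, it lies in the manifold $\mathcal M$ of stable equilibria.

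We next use the classical argument for normally stable equilibria (see \cite{PSZ}). By Lemma \ref{l:ker}, $\ker L$ is the tangent space of $\mathcal M$, and $e^{\theta L}-\Pi$ decays exponentially. If $F(\theta_1)$ is at distance $\delta$ from $e\in\mathcal M$, then
\[
F(\theta_1+\theta_0)=e+\Pi(F(\theta_1)-e)+O(e^{-c\theta_0}\delta)+O_{\theta_0}(\delta^2).
\]
The sum of the first two terms is within $O(\delta^2)$ of $\mathcal M$. So, for $\theta_0$ large and $\delta$ small, the distance to $\mathcal M$ is halved in time $\theta_0$, while $F$ moves by $O(\delta)$. Iterating gives exponential convergence to a point of $\mathcal M$. It is uniform in $x$, by continuous dependence and the compactness of $\mathbb T^d$.

Consequently $Q'(F)=L+O(e^{-c\theta})$ as operators from $\cV$ to $\cH$, while $e^{\theta L}$ maps $\cH$ to $\cV$ with norm $O(1+\theta^{-1/2})$. Duhamel's formula and Gronwall's lemma show that solutions of $\partial_\theta\phi=Q'(F)\phi+\psi$ grow at most polynomially if $\psi$ does. If $\psi$ decays exponentially, they are bounded. In that case $\partial_\theta\phi=L\phi+O(e^{-c\theta})$, so $\phi$ converges exponentially to an element of $\ker L$.

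Differentiating the equations in $x$, we see by induction that all $x$-derivatives of $F$, and then of $\phi$, grow at most polynomially. Interpolation with the exponential decay of the increments over unit time intervals gives the convergence of all derivatives.
\end{proof}

\section{Appendix: proof of Lemma \ref{l:reg}}\label{a:reg}

We have $-Ay=y+\beta p$, where $p=\nabla_vV(u_*+\sqrt Ty)/\sqrt T$ has mean zero. With $\chi=(-A)^{-1}p$, we get $y=\Psi+\beta\chi$, and therefore
\begin{equation}\label{chi}
\Theta=\beta N^{-1}\big(\Sigma\chi-\av{\chi\otimes y}\,y\big).
\end{equation}

\noindent\textbf{A parity estimate.} Let $T$ range in a compact subset of $(0,\infty)$, with $\beta$ and $c_1$ bounded. Assume that the Poincar\'e constants and moments of $M_u$ are bounded for $|u|\le c_1$. We claim that
\begin{equation}\label{par}
\varpi\le C\beta c_1 .
\end{equation}
For $|u|\le c_1$, define $y_u=(v-G(u))/\sqrt T$ and $A_u=T\Delta_v-(\nabla U-u)\cdot\nabla_v$. Let $\chi_u$ be the solution of $-A_u\chi_u=\nabla V/\sqrt T-\text{const}$ with mean zero for $M_u$. The $M_u$-averages of $y_u^{\otimes3}$ and of $\chi_u\otimes y_u\otimes y_u$ vanish at $u=0$ by parity. Their $u$-derivatives are bounded, because $\nabla_uM_u=y_uM_u/\sqrt T$ and $-A_u\partial_{u_i}\chi_u=\partial_{v_i}\chi_u-\text{const}$. So they are $O(c_1)$ at $u_*$, and \eqref{par} follows from \eqref{chi}.

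\medskip
\noindent\textbf{Proof of (iii).} The family is compact, hence regular, and $\vartheta\le C$. By \eqref{sig} and Lemma \ref{l:eq}, $1-\Sigma_{11}\ge cc_1^2$. We conclude by \eqref{par}.

\medskip
\noindent\textbf{Proof of (i).} For $\beta\le1/2$, the Hessian of $-\ln M$ in $y$ is at least $I/2$. By the Bakry-\'Emery criterion \cite{BGL}, the Poincar\'e constant is at most $2$, and the centered variable $y$ has bounded moments. Integration by parts gives, for polynomials $\phi$,
\begin{equation}\label{stein}
\av{y_i\phi}=\av{\partial_i\phi}-\beta\av{p_i\phi}.
\end{equation}
If $T<T_c$, then $\Sigma_{22}=1$, so $\av{p_2y_2}=0$, that is, $\av{y_2^2|v|^2}=1$. Hence $c_1\le C$. In all cases, $p$ is then a cubic polynomial with bounded coefficients; its constant term is controlled by $\av p=0$. By \eqref{stein}, the moments of $y$ are those of the standard Gaussian up to $O(\beta)$. So the family is regular, and $\Sigma,N=I+O(\beta)$. Since $-A\Theta=\beta p+(I-\Sigma N^{-1})y$, we get $\vartheta\le C\beta$.

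It remains to bound $\varpi$ when $T<T_c$. From $\av{y_2^2|v|^2}=1$ and \eqref{stein},
\[
c_1^2+(d+2)T=1+O(\beta),\qquad1-\Sigma_{11}=\beta\av{p_1y_1}=\beta\,(2c_1^2+O(\beta)).
\]
If $c_1\ge1/2$, then $1-\Sigma_{11}\ge\beta/4$, and $\varpi\le C\beta$ suffices. If $c_1<1/2$, then $T\ge1/(2d+4)$ and \eqref{par} applies. Moreover $G(u)=u-\beta\int\nabla V\,M_u$. As $\beta\to0$, the last integral converges to $(|u|^2+(d+2)T-1)u$ in $C^3(|u|\le1)$, uniformly for these $T$. So $\gamma'\le-\beta/2$ on $[0,1]$, and \eqref{sig} gives $1-\Sigma_{11}\ge\beta c_1^2$. This proves (i).

\medskip
\noindent\textbf{Proof of (ii).} Write $U$ as a function of $|v|$. By Laplace's method, $G(re_1)\to\varrho e_1$ as $T\to0$, where $\varrho$ is the positive root of $\varrho+\beta\varrho(\varrho^2-1)=r$. We have $\varrho>r$ for $0<r<1$ and $\varrho<r$ for $r>1$. Hence $c_1\to1$. By Laplace's method again, the moments of $y$ converge to those of the centered Gaussian with covariance $H^{-1}$, where $H=I+2\beta e_1\otimes e_1$. Also $-Ay=Hy+o(1)$ in $L^4(M)$.

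We prove the uniform Poincar\'e inequality by a Lyapunov argument, in the spirit of \cite{MS}. Let $\Phi=U-c_1v_1$ and $Y=\nabla_v\Phi+\Lambda(v_1v-|v|^2e_1)$, with $\Lambda>0$. Writing $v_\perp=v-v_1e_1$, we have
\[
(v_1v-|v|^2e_1)\cdot\nabla_v\Phi=c_1|v_\perp|^2,\qquad\big|v_1v-|v|^2e_1\big|=|v||v_\perp| .
\]
It follows that $Y\cdot\nabla_v\Phi\ge|\nabla_v\Phi|^2$ and $|Y|\le C|\nabla_v\Phi|$. The identity $\av{g^2(Y\cdot\nabla_v\Phi/T-\nabla_v\cdot Y)}=2\av{g\,Y\cdot\nabla_vg}$ then gives
\[
\av{g^2\,\mathcal W}\le C\|\nabla g\|^2,\qquad\mathcal W=\frac{|\nabla_v\Phi|^2}{2T}-\Delta_v\Phi-\Lambda(d-1)v_1 .
\]
The critical points of $U-v_1$ are the nondegenerate minimum $e_1$ and possibly some points of the negative axis. Choose $\Lambda$ so large that $\mathcal W\ge1$ near the latter. Then $\mathcal W\ge1-C\,\mathbf 1_{|y|\le C}$ for small $T$. On the ball $|y|\le C$, the density of $y$ is bounded above and below. Subtracting from $g$ its mean on this ball, we obtain a uniform Poincar\'e inequality.

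The family is thus regular, and $\Psi=H^{-1}y+o(1)$ in $L^2(M)$. Hence $\Sigma N^{-1}\to H$ and $\vartheta\to0$. Finally, $\Sigma_{11}\to1/(1+2\beta)$. \qed

\section{Appendix: proof of Proposition \ref{p:sym}}\label{a:sym}

The bounds on $S$ and inequality \eqref{S1} are preserved under convex combinations. It is therefore enough to construct $S$ locally in $(\omega,\xi)$, for large $\xi$ and for small $\xi$, and to use a finite partition of unity.

\medskip
\noindent\textbf{Intermediate frequencies.} Let $B$ be an operator such that $B-Q_0$ and $B^*-Q_0$ are bounded from $\cV$ to $\cH$, with spectrum in $\{\Re\lambda<0\}$. Set
\[
S_B=I+\Lambda\int_0^\infty e^{tB^*}e^{tB}\,dt .
\]
The integral maps $\cH$ to $\cV$. By \eqref{gard}, for large $\Lambda$,
\[
2\Re(S_BBf,f)=2\Re(Bf,f)-\Lambda|f|_\cH^2\le-c|f|_\cV^2 .
\]
This inequality persists under perturbations of $B$ which are small from $\cV$ to $\cH$. By (S), it applies to $B=\cL(\xi_0)$ for $\xi_0\ne0$. This gives $S$ near any point $(\omega_0,\xi_0)$ with $\xi_0\neq0$.

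\medskip
\noindent\textbf{High frequencies.} The operator $\delta=-\nabla_v-\nabla U/2T$ is skew-adjoint on $\cH$. For a unit vector $e$, we have $\Re((e\cdot\delta)(e\cdot v)f,f)=-\frac12|f|_\cH^2$. Let $E_n$ be the projection onto the first $n$ eigenfunctions of $Q_0$, and let $\delta_n=E_n\delta E_n$. Since $v$ is compact from $\cV$ to $\cH$, we have $E_nv-vE_n\to0$ in that operator norm. Also $|\delta E_nf|_\cH\le C|f|_\cV$. Hence, uniformly in $e$, as $n\to\infty$,
\[
\Re\big((e\cdot\delta_n)(e\cdot v)f,f\big)\le-\tfrac12|f|_\cH^2+o(1)\,|f|_\cV^2 .
\]
Take $S=I+i\Lambda|\xi|^{-2}\,\xi\cdot\delta_n$. Since $i\xi\cdot v$ is skew, \eqref{gard} holds for $\cL(\xi)$ uniformly in $\xi$. Thus
\[
\Re(S\cL f,f)\le\big(-c+\Lambda\,o(1)+C_n\Lambda/|\xi|\big)|f|_\cV^2+(C-\Lambda/2)|f|_\cH^2 .
\]
We choose $\Lambda$, then $n$, then $|\xi|$ large.

\medskip
\noindent\textbf{Low frequencies.} Let $\Pi(\xi)$ be the Riesz projection of $\cL(\xi)$ for the eigenvalues near $0$. It is smooth in $(\omega,\xi)$, and both it and its adjoint map $\cH$ to $\cV$. The map $J=\Pi\,\Pi(\xi)$ sends the range of $\Pi(\xi)$ isomorphically onto $\ker L$. We equip $\ker L$ with the norm $|\rho|^2+|q|^2$. Then $J\cL(\xi)=\cA(\xi)J$, where
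\[
\cA(\xi)=-i\cA_1(\xi)-\cA_2(\xi)+O(|\xi|^3).
\]
The matrix $\cA_1$ is that of Lemma \ref{l:ker}. The quadratic term $\cA_2$ is real, because $\overline{\cL(\xi)}=\cL(-\xi)$.

Fix a unit vector $\xi$. The matrices $\cA(t\xi)$ commute with the orthogonal maps which fix $u_*$ and $\xi$. So $\ker L$ splits into two orthogonal invariant subspaces. On the first, $\{\rho=0,\ q\perp\xi\}$, these matrices are scalar. The second is $\{q\in\mathbb C\,P\xi\}$. It has dimension $1$ if $P\xi=0$. Otherwise it has dimension $2$, and $\cA_1$ has distinct eigenvalues on it, since its off-diagonal entry is nonzero.

Take a real orthonormal eigenbasis of $\cA_1$ adapted to this splitting. The eigenvalues of $\cA(t\xi)$ are $-it(\cA_1)_{jj}-t^2(\cA_2)_{jj}+O(t^3)$. By (S), the diagonal entries of $\cA_2$ are positive. Choose a real antisymmetric matrix $\mathsf k$ such that $\frac12[\mathsf k,\cA_1]$ equals the off-diagonal part of the symmetric part of $\cA_2$. This is possible because that part only couples distinct eigenvalues of $\cA_1$. The symmetric part of $\cA_2-\mathsf k\cA_1$ is then positive definite.

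This last property is open in $(\omega,\xi)$ and convex in $\mathsf k$. We may therefore take $\mathsf k$ smooth on $|\xi|=1$, and extend it to be homogeneous of degree $1$ in $\xi$. The extension is Lipschitz, and for small $\xi$ the Hermitian part of $(I+i\mathsf k)\cA$ is at most $-c|\xi|^2$.

Finally, the operator $L-\Pi$ has its spectrum in $\{\Re\lambda<0\}$. Let $S_0$ be a symmetrizer for it, obtained as in the first step and made smooth in $\omega$ by a partition of unity. Set
\[
S=J^*(I+i\mathsf k)J+(1-\Pi(\xi))^*S_0\,(1-\Pi(\xi)).
\]
On the range of $1-\Pi(\xi)$, $\cL(\xi)$ coincides with $\cL(\xi)-\Pi(\xi)$, which is close to $L-\Pi$. Hence
\[
\Re(S\cL f,f)\le-c|\xi|^2|Jf|^2-c|(1-\Pi(\xi))f|_\cV^2\le-c'\mathcal D_\xi(f).
\]
We use only this symmetrizer near $\xi=0$. At $\xi=0$ it makes the kernel and the range of $L$ orthogonal, and $S(\xi)-S(0)=O(\min(1,|\xi|))$. This gives \eqref{S2}. \qed

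\section{Appendix: proof of Lemma \ref{l:exp}}\label{a:exp}

\noindent\textbf{Outer expansion.} For $\mathsf m=(\ell,\Omega)\in\mathbb R\times(\mathbb R^d\setminus\{0\})$, let $\hat\Omega=\Omega/|\Omega|$ and $\mathcal E(\mathsf m)=e^\ell M_{c_1\hat\Omega}$. We seek a formal series $f=\mathcal E(\mathsf m)+\ep h$, with $\mathsf m=\sum\ep^k\mathsf m_k$ and $h=\sum\ep^kh_k$. Since $K_\ep=1+O(\ep^2)$, equation \eqref{kin} becomes
\[
(\partial_t+v\cdot\nabla_x)\mathcal E(\mathsf m)=Lh+\ep\mathcal R .
\]
Here $L$, and $\Pi,P$ below, are taken at $\hat\Omega$. The term $\mathcal R$ is a formal series whose coefficients are smooth $\cH$-valued functions of $\mathsf m$, $h$ and their derivatives.

The derivatives of $\mathcal E(\mathsf m)$ lie in $\ker L$, with coordinates $e^\ell(\partial\ell,\,c_1\partial\hat\Omega/\sqrt T)$. By Lemma \ref{l:ker}, the equation is satisfied if
\begin{gather*}
\partial_t\ell+c_1\hat\Omega\cdot\nabla_x\ell+\frac{c_1}{|\Omega|}P:\nabla_x\Omega=\ep\mathcal R_1,\qquad
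\partial_t\Omega+c_2\hat\Omega\cdot\nabla_x\Omega+\frac{T|\Omega|}{c_1}P\nabla_x\ell=\ep\mathcal R_2,\\
h=L^{-1}(1-\Pi)\big[v\cdot\nabla_x\mathcal E(\mathsf m)-\ep\mathcal R\big].
\end{gather*}
The terms $\mathcal R_1$ and $\mathcal R_2\perp\Omega$ are the two coordinates of $\Pi\mathcal R$, multiplied by $e^{-\ell}$ and $e^{-\ell}\sqrt T|\Omega|/c_1$ respectively.

The first line is symmetrized by $\mathrm{diag}(T|\Omega|^2,c_1^2I)$. At order $0$, it transports $|\Omega|$ and reduces to \eqref{soh}, so we take $\mathsf m_0=(\ln\rho,\omega)$. At order $k\ge1$, it is a linear symmetrizable hyperbolic system for $\mathsf m_k$, whose source only involves lower orders. It is solvable on $[0,t_*]$ for any smooth initial value. The second line then gives $h_k$.

We obtain a formal solution $\sum\ep^kf_k$, in which $f_k-\mathcal E'(\mathsf m_0)\mathsf m_k$ is determined by lower orders. Since $\mathcal E'(\mathsf m_0)$ maps onto $\ker L$, we can write $f_k(0)=\phi_k+\tilde f_k$. Here $\tilde f_k$ is determined by lower orders, and the smooth function $\phi_k(x)\in\ker L$ is free.

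\medskip
\noindent\textbf{Initial layer.} Let $\theta=t/\ep$, and let $f^{\rm out}$ be the Taylor series in $\ep$ of $\sum\ep^kf_k(\ep\theta)$. Its $k$-th coefficient is $f_k(0)$ plus a polynomial in $\theta$ determined by lower orders. We require that $b=\sum\ep^kb_k$ solve
\[
\partial_\theta b+\ep v\cdot\nabla_xb=Q^\ep(f^{\rm out}+b)-Q^\ep(f^{\rm out}).
\]
At order $0$ we take $b_0=F-f_0(0)$, which decays by Lemma \ref{l:rel}(i). At order $k\ge1$, the equation is
\[
\partial_\theta b_k=Q'(F)b_k+(Q'(F)-L)f_k(0)+\psi_k .
\]
The source $\psi_k$ is known. It decays exponentially, because it vanishes with $b_0,\dots,b_{k-1}$. As $L\phi_k=0$, the function $\phi=b_k+\phi_k$ must solve
\[
\partial_\theta\phi=Q'(F)\phi+(Q'(F)-L)\tilde f_k+\psi_k,\qquad\phi(0)=-\tilde f_k .
\]
This problem does not involve $\phi_k$. We solve it and choose $\phi_k=\phi_\infty$, as given by Lemma \ref{l:rel}(ii). Then $b_k$ decays exponentially and $f_k(0)+b_k(0)=0$.

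\medskip
\noindent\textbf{Residual.} Truncate both series at order $n$. The residual of the outer sum is $O(\ep^{n+1})$, by Taylor's formula in $\ep$ at fixed $t$. For the rest of the residual, we apply Taylor's formula at fixed $\theta$. Each term of the remainder contains a factor $b_k$, so the remainder is $O(\ep^{n+1}(1+\theta)^{n+1}e^{-c\theta})$. Both bounds hold in $\cH$ for all $x$-derivatives, since the densities stay bounded below. \qed

\end{document}
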